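# Transverse rectification of quenched disorder beyond the effective temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically an overdamped particle pulled by a constant force $F$ across a two-dimensional ratchet with quenched disorder. Its transverse drift has been described, on the basis of simulations, as that of a flashing ratchet at an effective temperature. We derive the large-$F$ expansion of the drift, with controlled errors, for disorder of arbitrary strength and in almost every sample. The leading effect of disorder is obtained in closed form. It contains the effective-temperature term together with other terms of the same order. Disorder can therefore reverse the drift, and it creates one in a static washboard, where every effective temperature gives none. We also prove the flashing-ratchet description in a scaling limit, down to zero temperature, and compute its leading correction.

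---

A spatially asymmetric system held away from equilibrium can turn fluctuations of zero mean into a steady current. This principle underlies models of molecular motors and devices that steer colloids, vortices and cold atoms [1,2]. The current vanishes under detailed balance, so it is a sensitive test of whether a given nonequilibrium noise behaves like a thermal bath.

In a geometrical ratchet, particles are pulled through an asymmetric array and drift sideways, the driven coordinate playing the role of time in a flashing ratchet [3]. Kolton [4] added random pinning centers and found in simulations that they enhance the drift. He accounted for the data with a one-dimensional flashing ratchet whose mobility $\mu$ and temperature $T_{\rm eff}$ are measured in the disordered medium alone, in the spirit of the shaking temperature of moving vortices [5]. This rule was proposed for incoherent motion with transverse forces small compared with the drive. To our knowledge it has been neither derived nor corrected. Related transverse ratchets have been simulated [6], and large-force approximations exist for sorting potentials [7]. The closest rigorous results are the diffusion limit in a weak random flow [8] and low-disorder expansions for random walks [9]. They do not give the steady drift of this system.

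In this paper we replace the rule by two theorems. The first gives the exact leading effect of disorder at large drive, and shows that the rule yields only part of it. The second identifies a limit in which the rule is exact, and gives its error there. The proofs adapt perturbed test functions and projection operators [10] to a frozen environment and to infinite times.

We consider a particle at $\mathbf R=(X,Y)$ obeying

$$\dot{\mathbf R}=F\hat y-\nabla(W+u)+\boldsymbol\zeta(t),\tag{1}$$

where $\boldsymbol\zeta$ is white noise of covariance $2T\delta_{ij}\delta(t-t')$. The ratchet $W(x,y)$ is smooth, with periods $a$ and $b$. The disorder $u$ is a stationary field of zero mean, whose law is invariant under rotations and reflections. We assume that $u$ and each of its derivatives are bounded by nonrandom constants, and that $u$ is independent in regions more than a distance $r_0$ apart. It need not be weak or Gaussian.

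The transverse velocity $V$ is any limit point of $X_t/t$. All estimates hold almost surely, with nonrandom constants. We write $\mathbb E$ for the disorder average and an overbar for the average over a period.

Let $C(\mathbf R)=\mathbb E\,u(0)u(\mathbf R)$, with Fourier transform $S(k,p)$, and define

$$\sigma_n(q)=\frac1{4\pi}\int dk\,k^nS(k,q),\qquad \Delta=\sigma_2(0).$$

The transverse impulse $\int_0^L u_x(0,y)\,dy$ has variance $2\Delta L+O(1)$. We write its fourth cumulant as $24\kappa L+O(1)$. At large drive the shaking temperature is $T+\Delta/F$.

The design of Ref. [4] has the form

$$W=[m+h(y)]\,G(x),\qquad h=\sum_{q\ne0}h_qe^{iqy}.\tag{2}$$

For such a ratchet put $g=mG$ and

$$I_1=\overline{G'^3},\qquad I_2=\overline{G'G''^2},\qquad \Lambda(T)=\Big(\overline{e^{g/T}}\;\overline{e^{-g/T}}\Big)^{-1}.$$

**Theorem 1.** *Fix $T>0$, $W$ and the law of $u$. As $F\to\infty$, $V$ has an asymptotic expansion to all orders in $1/F$, with nonrandom coefficients. For the ratchet (2), the velocity without disorder is*

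$$V_0=\frac{\Lambda B}{F^2}+O(F^{-3}),\qquad B=4mI_2\sum_q\frac{|h_q|^2}{q^2}+\Big(2m\overline{h^2}-\tfrac12\overline{h^3}\Big)I_1 .\tag{3}$$

*Disorder changes it by*

$$V-V_0=\frac1{F^3}\left[\Delta B\,\frac{d\Lambda}{dT}+\frac{\Lambda\kappa m^3I_1}{T^3}+\frac{\Lambda m}{T}(\alpha_1I_1+\alpha_2I_2)\right]+O(F^{-4}),\tag{4}$$

*where*

$$\alpha_1=\sum_q|h_q|^2\left[\frac{\sigma_4(q)-\sigma_4(0)}{q^2}+3\sigma_2(q)+q^2\sigma_0(q)\right]-\frac32m^2\Delta,$$

$$\alpha_2=\sum_q|h_q|^2\,\frac{\sigma_2(q)-\sigma_2(0)}{q^2}-\frac12m^2\sigma_0(0).$$

The $I_2$ term of $B$ is the known current of a rapidly flashing ratchet [1]. The $I_1$ term is a two-dimensional correction of relative order $a^2/b^2$.

Raising the temperature of the clean system by $\Delta/F$ produces the first term of Eq. (4) and nothing else. The other terms have the same order in $F$. Since $d\ln\Lambda/dT$ is $O(T^{-2})$ at low $T$ and $O(T^{-3})$ at high $T$, they generically dominate the coefficient at both extremes. They reflect mechanisms known for externally imposed noise: non-Gaussian kicks [11], a position-dependent temperature [12], and a finite correlation time [13]. Here all three come from the pinning potential, with weights fixed by Eq. (4).

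Let us apply this to Gaussian centers $A_pe^{-r^2/r_p^2}$ placed at random with density $n_p$. Our hypotheses hold if the profile is cut off smoothly at a large radius and centers with a neighbor inside a small hard-core distance are deleted. When these regularizations are removed, the constants converge to their Poisson values, given by Campbell's theorem:

$$\Delta=\frac{\pi^{3/2}n_pA_p^2r_p}{2\sqrt2},\qquad \kappa=\frac{\pi A_p^2\Delta}{16\sqrt2},\qquad(\sigma_0,\sigma_2,\sigma_4)=\Delta\Big(r_p^2,\,1,\,\frac3{r_p^2}\Big)e^{-q^2r_p^2/2}.$$

We use these values in the examples. For narrow centers, $r_p\ll a,b$, they give $\alpha_1/\Delta\to\frac32(\overline{h^2}-m^2)$ and $\alpha_2/\Delta\to0$.

Reference [4] takes $G'=\cos\theta+\frac12\cos2\theta$ with $\theta=2\pi x/a$, and $m+h=U_0\max[\cos(2\pi y/b),0]$, whose kinks we round slightly. Then

$$I_1=\tfrac38,\qquad I_2=(2\pi/a)^2I_1,\qquad m=U_0/\pi,\qquad \overline{h^2}=U_0^2\big(\tfrac14-\pi^{-2}\big)>m^2 .$$

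Also $B>0$, because $\overline{h^3}\le(\pi-1)m\overline{h^2}$, and $\Lambda$ increases with $T$. All three terms of Eq. (4) are thus positive for narrow centers. This proves the observed enhancement, at every $T>0$ and sufficiently large drive.

Now remove the flashing by setting $h=0$, with $m>0$. The ratchet becomes a static washboard with grooves parallel to the drive. Then $V_0=0$ exactly, and the rule of Ref. [4] gives zero for any $\mu$ and $T_{\rm eff}$. Equation (4) gives instead

$$V=\frac{3\Lambda\Delta m^3}{8TF^3}\left[\frac{\pi A_p^2}{16\sqrt2\,T^2}-\frac32-\frac{2\pi^2r_p^2}{a^2}\right]+O(F^{-4}).\tag{5}$$

Isotropic disorder therefore creates a transverse current. Its leading coefficient changes sign at a temperature $T^*$, which is about $0.30|A_p|$ for narrow centers.

Above $T^*$, disorder can also reverse an existing current. Take $h=(\delta/F)^{1/2}h_1$ with a fixed nonzero profile $h_1$. The errors in Theorem 1 are uniform in this family, and the $F^{-3}$ coefficient of $V_0$ is at least quadratic in $h$. Hence $F^3V_0$ tends to a positive multiple of $\delta$, while $V-V_0$ is asymptotic to Eq. (5). For small $\delta$ and large $F$ we get $V<0<V_0$.

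In Theorem 1 the shaking temperature is close to $T$. The second theorem treats the regime where disorder supplies a finite share of the noise, or all of it. Let $w(x,\tau)$ be any smooth function, periodic in both arguments. Let $\mathcal V(\vartheta)$ be the velocity of the one-dimensional flashing ratchet with potential $w$, unit mobility and temperature $\vartheta>0$. It is determined by the standard cell problem

$$\chi_\tau-w_x\chi_x+\vartheta\chi_{xx}=\mathcal V(\vartheta),\qquad \chi-x\ \text{periodic}.\tag{6}$$

Let $\rho(x,\tau)$ be the periodic steady density of this ratchet, with $\overline\rho=1$.

**Theorem 2.** *In Eq. (1) take $W=w(x,y/F)$ and replace $u$ by $\sqrt F\,u$. Let $T\ge0$ and $T+\Delta>0$. There are constants*

$$\mu=1-\frac{\mathbb E|\nabla u|^2}{F},\qquad T_{\rm eff}=T+\Delta+O(F^{-1/2}),$$

*independent of $w$, such that*

$$V=\mu\mathcal V(T_{\rm eff})+\frac1F\,\overline{\rho\,\big[\kappa\chi_{xxxx}+C(0)(w_{xx}\chi_x)_x\big]}+O(F^{-3/2}).\tag{7}$$

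*Here $\rho$ and $\chi$ are evaluated at $\vartheta=T+\Delta$.*

The first term is the velocity of Kolton's model with mobility $\mu$, temperature $T_{\rm eff}$ and longitudinal speed $\mu F$. No other choice of these parameters can absorb the second term. Indeed, for $w=g(x)$ one has $\mathcal V\equiv0$, whereas the second term is $\kappa m^3I_1\Lambda(T+\Delta)/[F(T+\Delta)^3]$. This survives at $T=0$.

To prove these results we first control time averages along the trajectory. Write $\langle\xi\rangle=\lim t^{-1}\int_0^t\xi(\mathbf R_s)\,ds$. The limit is taken along a subsequence on which $X_t/t\to V$ and the averages used below converge. The generator of Eq. (1) is

$$L=F\partial_y+M,\qquad M=T\nabla^2-\nabla(W+u)\cdot\nabla .$$

Itô's formula gives $\langle L\xi\rangle=0$ for bounded $\xi$ with bounded derivatives. It also gives $\langle L\psi\rangle=V$ when $\psi-x$ is smooth and periodic.

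Call a field $\xi$ *local* if it and all its derivatives are bounded by nonrandom constants, and $\xi(x,y)$ depends only on $u$ in a strip $|y'-y|\le r$. Both $M$ and

$$J_\ell\,\xi(x,y)=\int_0^\ell\xi(x,y+s)\,ds$$

preserve locality, with a larger $r$.

**Lemma.** *Let $\xi$ be local, with $\mathbb E\xi=0$ at every point. Suppose $|\partial_y(W+u)|\le K<F$ and $\ell>r+r_0+2$. Then, almost surely,*

$$\big|\langle\xi\rangle-F^{-1}\langle MJ_\ell\xi\rangle\big|\le\|\xi\|_\infty\,e^{-(F-K)/T}.$$

*The right side is read as zero at $T=0$.*

*Proof.* Put $\xi_\ell(x,y)=\xi(x,y+\ell)$. Since $\partial_yJ_\ell\xi=\xi_\ell-\xi$ and $\langle LJ_\ell\xi\rangle=0$, the left side equals $|\langle\xi_\ell\rangle|$.

The increments of $Y_t$ dominate those of $\omega_t=(F-K)t+\int_0^t\zeta_y$. With $Y_t^*=\max_{s\le t}Y_s$, this gives

$$Y^*_t-Y_t\le\Omega_t:=\max_{s\le t}\omega_s-\omega_t .$$

The process $\Omega$ is a reflected Brownian motion, independent of $u$. Its stationary law is exponential with mean $T/(F-K)$, so it exceeds 1 during a fraction $e^{-(F-K)/T}$ of the time. It remains to show that $\eta_t=\xi_\ell(\mathbf R_t)\mathbf 1_{\Omega_t\le1}$ has zero time average.

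Fix the thermal noise, and take $s<t$ with $\omega_t-\omega_s\ge\ell+r$. For an integer $j$, the event $j\le Y_t^*<j+1$ is determined by $u$ in the half plane $y\le j+1$. On this event the same half plane determines the path up to time $t$. It also determines $\eta_s$, because $Y_s+\ell+r\le Y_t$. If $\Omega_t\le1$ then $Y_t\ge j-1$, and at such heights $\xi_\ell$ is centered and independent of that half plane. Summing over $j$ gives $\mathbb E\,\eta_s\eta_t=0$.

The probability that $\omega_t-\omega_s<\ell+r$ decays exponentially in $t-s$. The mean square of $t^{-1}\int_0^t\eta$ is therefore $O(1/t)$. The Borel–Cantelli lemma along $t=n^2$, together with the boundedness of $\eta$, completes the proof. ∎

*Proof of Theorem 1.* All fields below have periodic disorder averages. Let $P\xi$ be the $y$-average of $\mathbb E\xi$, and let $Q=1-P$. When $P\xi=0$, define $J\xi$ as $J_\ell(\xi-\mathbb E\xi)$ plus the periodic primitive of $-\mathbb E\xi$ with zero $y$-average. We apply the Lemma to the random part and Itô's formula to the periodic part. Up to exponentially small terms,

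$$\langle\xi\rangle=\langle P\xi\rangle+F^{-1}\langle MJQ\xi\rangle .$$

Iterating from $\xi=L\psi$, with $\psi(x)-x$ periodic, gives for every $n_0$

$$V=\sum_{n=0}^{n_0}F^{-n}\langle\mathcal L_n\psi\rangle+O(F^{-n_0-1}),\qquad\mathcal L_n=P(MJQ)^nM.\tag{8}$$

Inside $\mathcal L_n$, the integrand of $J_\ell(1-\mathbb E)$ contributes nothing for $s>r_0$. It is then centered and independent of all factors to its left. We may thus take $\ell=\infty$, so that $J$ multiplies $e^{ipy}$ by $i/(p+i0)$.

Write $\partial=\partial_x$. The operator $\mathcal L_0=T\partial^2-(PW)'\partial$ is elliptic on the circle. By the Fredholm alternative, $\psi$ can be chosen order by order to make $\sum F^{-n}\mathcal L_n\psi$ constant. This proves the existence of the full expansion.

We now take the ratchet (2), and split

$$M=M_0+N,\qquad M_0=T\nabla^2-g'\partial,\qquad N=-\nabla(hG+u)\cdot\nabla .$$

Since $M_0$ commutes with $P$ and $J$, the first and last $M$ in $\mathcal L_n$ reduce to $N$ for $n\ge1$. Superscripts will list the factors $h$ and $u$ in a term. Terms with exactly one $h$, or exactly one $u$, vanish under $P$.

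A potential mode $f(x)e^{iry}$ gives $-f'\partial$ in the first $N$ applied. In each later $NJ$, acting on a function of $y$-wavenumber $s$, it gives

$$-i\,(f'\partial/s-rf).\tag{9}$$

Put $H=G'\partial$, $e=e^{ikx}$ and $U=e'\partial$, and let a star denote $k\to-k$. The quadratic terms are then

$$\mathcal L_n^{hh}=i^n\sum_q\frac{|h_q|^2}{q^n}(H+q^2G)(\mathcal L_0-Tq^2)^{n-1}H,$$

$$\mathcal L_n^{uu}=i^n\!\int\!\frac{dk\,dp}{(2\pi)^2}\frac{S(k,p)}{(p+i0)^n}(U^*+p^2e^*)(\mathcal L_0-Tp^2)^{n-1}U.\tag{10}$$

Parts odd in $k$ drop out. When the integrand is odd under reversal of all $y$-wavenumbers, principal values cancel, and $\int dp/2\pi$ reduces to $-i/2$ times the sum of the residues on the real axis. In particular $\mathcal L_1^{hh}=0$ and $\mathcal L_1=\Delta\partial^2$.

Let $\rho\propto e^{-g/T}$ and $\chi'\propto e^{g/T}$ both have unit mean, so that $\rho\chi'=\Lambda$. For an operator $O$ define $\{O\}_T=\overline{\rho\,O\chi}$.

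The sum $\mathcal L_0+\mathcal L_1/F$ is just $\mathcal L_0$ at temperature $T_1=T+\Delta/F$. At that temperature choose $\psi=\chi+F^{-2}\psi_2$, where $\psi_2$ is periodic and

$$(\mathcal L_0+\mathcal L_1/F)\psi_2=\{O\}_{T_1}-O\chi,\qquad O=\mathcal L_2+\mathcal L_3/F .$$

This is solvable because $\rho$ spans the kernel of the adjoint. Since $\mathcal L_2$ is affine in $T$, Eq. (8) becomes

$$V=F^{-2}\{\mathcal L_2(T_1)\}_{T_1}+F^{-3}\{\mathcal L_3-\Delta\,\partial_T\mathcal L_2\}_T+O(F^{-4}).\tag{11}$$

To evaluate the braces, put $\phi=g'/T$ and $D=\partial+\phi$, and use

$$\partial(\chi'\Theta)=\chi'D\Theta,\qquad \mathcal L_0(\chi'\Theta)=\chi'\,T\partial D\Theta .$$

These give

$$\{\partial^2\}=\{g'\partial\}=\{g''\partial^2\}=\{g'''\partial\}=0,\qquad T\{\partial^4\}=\{g'\partial^3\}=\frac{\Lambda m^3I_1}{T^2}.\tag{12}$$

We take the five kinds of terms in turn.

*(i) Terms without disorder.* Integration by parts gives

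$$\overline{G'D\partial DG'}=-\frac{4mI_2}{T},\qquad \overline{G'DG'}=-\overline{G\,\partial DG'}=\frac{mI_1}{T}.$$

Equation (10) then yields $\{\mathcal L_2^{hh}\}=\Lambda m\sum_q|h_q|^2(4I_2/q^2+2I_1)$.

For the cubic term, use $NJ=-hHJ+h'G$. With $A=Jh$ we have $NJN=hAH^2-hh'GH$. The averages $\overline{hJ(hA)}=0$ and $\overline{hh'A}=-\overline{hJ(hh')}=\frac12\overline{h^3}$ give

$$\mathcal L_2^{hhh}=-\Big(\tfrac12\overline{h^3}\,G'^3+\overline{hh'^2}\,G^2G'\Big)\partial,\qquad\{\mathcal L_2^{hhh}\}=-\tfrac12\Lambda\overline{h^3}I_1 .$$

The two contributions add up to $\Lambda B$, which proves Eq. (3). The terms of $\mathcal L_3$ without disorder cancel in $V-V_0$.

*(ii) Terms $uu$.* Let $\Theta_j=[T(\partial+ik)(D+ik)]^j1$. Then

$$\{U^*\mathcal L_0^jU\}=\Lambda k^2\,\overline{(ik+\phi)\Theta_j},\qquad\{e^*\mathcal L_0^jU\}=ik\Lambda\,\overline{\Theta_j}.$$

With $\beta=ik(ik+\phi)$ we have $\Theta_1=T(\beta+\phi')$. Integration by parts shows that the second brace is odd in $k$ for $j\le2$, and that the first is odd for $j\le1$. For $j=2$,

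$$\overline{(ik+\phi)\Theta_2}=T^2\,\overline{(\beta-\phi')(D+ik)(\beta+\phi')},$$

whose even part is $-m^3(k^2I_1+I_2)/T$. Hence $\{\mathcal L_2^{uu}\}=0$, and only the triple pole contributes at $n=3$:

$$\{\mathcal L_3^{uu}\}=\frac{\Lambda m^3}{8\pi T}\int dk\,S_{pp}(k,0)\,k^2(k^2I_1+I_2)=-\frac{\Lambda m^3}{2T}\big[3\Delta I_1+\sigma_0(0)I_2\big].\tag{13}$$

The last step uses isotropy, in the form $S_{pp}(k,0)=S_k(k,0)/k$.

*(iii) Terms $uuu$.* By stationarity and reflection in $x$, $\mathcal L_2^{uuu}$ is a constant multiple of $\partial^2$. Its brace vanishes, so the full $\{\mathcal L_2\}$ equals $\Lambda B$. The first term of Eq. (11) therefore contributes $\Delta B\Lambda'/F^3$ to $V-V_0$.

The same symmetries, and a count of derivatives, make $\mathcal L_3^{uuu}$ a constant-coefficient combination of $T\partial^2$, $g'\partial$, $g''\partial^2$, $g'''\partial$, $T\partial^4$ and $g'\partial^3$. By Eq. (12), only the sum of the last two coefficients matters. To read it off, let $g'=c$ be constant and act on $e^{\lambda x}$. This replaces $N$ by $N-\lambda u_x$, and $M_0$ by

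$$(T\lambda^2-c\lambda)+(2T\lambda-c)\partial+T\nabla^2 .$$

The first piece gives opposite coefficients to $T\lambda^4$ and $c\lambda^3$. The third contributes to neither. The second contributes only if all three factors $N$ become $-\lambda u_x$, and is then proportional to $K_3'(0)$, where

$$K_3(\nu)=\int_{0<s<s'}\mathbb E\,u_x(0,0)\,u_x(\nu s,s)\,u_x(\nu s',s')\,ds\,ds' .$$

Now $6K_3(\nu)$ is the growth rate of the third cumulant of $\int_0^Lu_x(\nu s,s)\,ds$. Split $u_x$ into derivatives along and across the line $x=\nu y$. The former integrates to boundary terms, which do not affect the rate. The latter changes sign under reflection in the line. Thus $K_3\equiv0$ and $\{\mathcal L_3^{uuu}\}=0$.

*(iv) Terms $uuuu$.* This operator is a constant-coefficient combination of $\partial^2$ and $\partial^4$. The coefficient of $\partial^4$ is $Pu_xJQu_xJQu_xJu_x$. Put $c(s)=-C_{xx}(0,s)$ and $\Phi(s)=\int_s^\infty c$. Writing the fourth moment as a cumulant plus pairings, and noting that $Q$ removes the adjacent pairing, the coefficient is

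$$\kappa+\int_{s_1,s_2,s_3>0}\big[c(s_1+s_2)c(s_2+s_3)+c(s_1+s_2+s_3)c(s_2)\big].$$

The two integrals equal $\int_0^\infty\Phi^2$ and $\Phi(0)\int_0^\infty\Phi-\int_0^\infty\Phi^2$. Here $\Phi(0)=\Delta$. Isotropy gives $sc(s)=-C_y(0,s)$, so $\int_0^\infty\Phi=C(0)$. Therefore

$$\mathcal L_3^{uuuu}=[\kappa+\Delta C(0)]\,\partial^4+\text{const}\cdot\partial^2.\tag{14}$$

Likewise $\partial_T\mathcal L_2^{uu}=C(0)\partial^4+\text{const}\cdot\partial^2$. By Eq. (12),

$$\{\mathcal L_3^{uuuu}-\Delta\,\partial_T\mathcal L_2^{uu}\}=\Lambda\kappa m^3I_1/T^3.\tag{15}$$

*(v) Terms $hhuu$.* The middle $Q$ removes the two orderings in which the first two factors are of the same kind. By Eq. (9), the other four sum to

$$\mathcal L_3^{hhuu}=-i\sum_q|h_q|^2\int\frac{dk\,dp}{(2\pi)^2}\,S(k,p)\,\mathcal A\,\mathcal B,$$

where $p$ stands for $p+i0$ and

$$\mathcal A=\Big(\frac Hq+qG\Big)\Big(\frac{U^*}{p+q}+pe^*\Big)+\Big(\frac{U^*}{p}+pe^*\Big)\Big(\frac H{p+q}+qG\Big),$$

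$$\mathcal B=\Big(\frac Uq-pe\Big)H+\Big(\frac Hp-qG\Big)U .$$

The product is odd in $(p,q)$, so only residues remain. Define

$$Z_q=[H,U]+q^2(GU-eH)=z_q\partial,\qquad z_q=e\big[-(k^2+q^2)G'+ik(q^2G-G'')\big].$$

The residue of $S\mathcal A\mathcal B$ at $p=-q$ is $-S(k,q)Z_q^*Z_q/q^2$. At $p=0$ it is $S(k,0)R$, with

$$R=U^*\Big(\frac Hq+qG\Big)\Big(\frac{UH}q-qGU\Big)+\Big(\frac{[H,U^*]}{q^2}+GU^*\Big)HU .$$

Next, Eq. (10) gives $-\Delta\,\partial_T\mathcal L_2^{hh}=\sum_q|h_q|^2\int\frac{dk}{4\pi}S(k,0)\tilde R$, where

$$\tilde R=q^{-2}(H+q^2G)(U^*U-k^2q^2)H .$$

Expanding the products,

$$\tilde R-R=-\frac{Z_0^*Z_0}{q^2}+\Big([U^*,G]Z_0+U^*G'^2U-k^2H^2\Big)+q^2\Big(U^*G^2U-k^2GH\Big).$$

The first parenthesis is odd in $k$. The even part of the second is $k^2(G^2\partial^2+GG'\partial)$, whose brace is zero. Hence

$$\{\mathcal L_3^{hhuu}-\Delta\,\partial_T\mathcal L_2^{hh}\}=\sum_q\frac{|h_q|^2}{q^2}\int\frac{dk}{4\pi}\Big[S(k,q)\{Z_q^*Z_q\}-S(k,0)\{Z_0^*Z_0\}\Big].\tag{16}$$

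Finally, using $\overline{GG'G''}=-I_1/2$, the even part of $\{Z_q^*Z_q\}$ is

$$\Lambda\,\overline{\phi|z_q|^2}=\frac{\Lambda m}T\big[(k^4+3k^2q^2+q^4)I_1+k^2I_2\big].$$

Inserting Eqs. (13), (15) and (16) into Eq. (11) gives Eq. (4). ∎

*Proof of Theorem 2.* Now put $N=-\nabla u\cdot\nabla$, $M_0=T\nabla^2-\nabla W\cdot\nabla$ and $Q=1-\mathbb E$. Take $\psi=\chi(x,y/F)$, with $\chi-x$ smooth and periodic. The Lemma applies with $K=O(\sqrt F)$, and each use of it brings a factor $F^{-1/2}N+F^{-1}M_0$. Four iterations give

$$\begin{aligned}V={}&\big\langle(F\partial_y+M_0)\psi\big\rangle+\big\langle\mathbb E\,NJN\psi\big\rangle+F^{-1/2}\big\langle\mathbb E\,NJNJN\psi\big\rangle\\&+F^{-1}\big\langle\mathbb E\,(NJM_0JN+NJQNJQNJN)\psi\big\rangle+O(F^{-3/2}).\end{aligned}$$

Each $y$-derivative of $\psi$ or $W$ costs a factor $1/F$. We may therefore freeze $\tau=y/F$ in the terms with prefactors $F^{-1/2}$ and $F^{-1}$. The cubic term is then a constant multiple of $\chi_{xx}$, and the quartic one is given by Eq. (14).

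For the leading disorder term, with $C$ evaluated at $(0,s)$ and $\psi$ at $(x,y+s)$,

$$\begin{aligned}\mathbb E\,NJN\psi&=-\int_0^\infty\big[C_{xx}\psi_{xx}+C_{yy}\psi_{yy}+(\nabla^2C)_y\psi_y\big]ds\\&=\Delta\chi_{xx}+F^{-1}\big[C(0)\chi_{xx\tau}-\mathbb E|\nabla u|^2\,\chi_\tau\big]+O(F^{-2}).\end{aligned}$$

The remaining term is, at frozen $\tau$,

$$\mathbb E\,NJM_0JN=C(0)\,\partial(T\partial^2-w_x\partial)\partial+\mathbb E|\nabla u|^2\,w_x\partial+\text{const}\cdot\partial^2 .$$

Its first part arises when no derivative falls on $u$. Reflection symmetry allows only two further terms, $w_x\partial$ and $\partial^2$. The coefficient of the former is $\int_0^\infty s\,(\nabla^2C)_{xx}(0,s)\,ds=-\nabla^2C(0)=\mathbb E|\nabla u|^2$.

Call the total constant coefficient of $\partial^2$ $\mu T_{\rm eff}$. It equals $T+\Delta+O(F^{-1/2})$ and does not involve $w$. We obtain

$$\begin{aligned}V={}&\mu\big\langle\chi_\tau-w_x\chi_x+T_{\rm eff}\chi_{xx}\big\rangle\\&+F^{-1}\big\langle\kappa\chi_{xxxx}+C(0)\,\partial\big[\partial_\tau-w_x\partial+(T+\Delta)\partial^2\big]\chi_x\big\rangle+O(F^{-3/2}).\end{aligned}\tag{17}$$

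Choose $\chi$ to solve Eq. (6) at $\vartheta=T_{\rm eff}$. The first term becomes $\mu\mathcal V(T_{\rm eff})$. Differentiating Eq. (6) in $x$ turns the $C(0)$ term into $C(0)(w_{xx}\chi_x)_x+O(F^{-1/2})$.

It remains to evaluate the time average of a smooth periodic function $\Theta(x,\tau)$. By the Fredholm alternative there is a smooth periodic $\Xi$ with

$$\big[\partial_\tau-w_x\partial+(T+\Delta)\partial^2\big]\Xi=\Theta-\overline{\rho\Theta}.$$

The expansion (17) applies to $\Xi$, with zero on the left side. It gives $\langle\Theta\rangle=\overline{\rho\Theta}+O(F^{-1/2})$. Since $\chi$ depends smoothly on $\vartheta>0$, Eq. (7) follows. ∎

In conclusion, we have determined how quenched disorder of arbitrary strength changes the drift of a strongly driven geometrical ratchet. An effective temperature gives the leading behavior when the longitudinal period scales as $F$ and the disorder amplitude as $\sqrt F$, with the correction shown in Eq. (7). At fixed geometry it misses part of the leading effect of disorder, and can miss its sign. The results are asymptotic in the drive and concern independent particles in smooth bounded disorder. They do not cover depinning or interacting particles. Equation (5) suggests a direct experimental test, since any transverse current along static grooves lies outside the effective-temperature description.

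---

[1] P. Reimann, Phys. Rep. **361**, 57 (2002).

[2] P. Hänggi and F. Marchesoni, Rev. Mod. Phys. **81**, 387 (2009).

[3] D. Ertaş, Phys. Rev. Lett. **80**, 1548 (1998); T. A. J. Duke and R. H. Austin, *ibid.* **80**, 1552 (1998); C. Keller, F. Marquardt and C. Bruder, Phys. Rev. E **65**, 041927 (2002).

[4] A. B. Kolton, Phys. Rev. B **75**, 020201(R) (2007), arXiv:cond-mat/0610618.

[5] A. E. Koshelev and V. M. Vinokur, Phys. Rev. Lett. **73**, 3580 (1994).

[6] C. Reichhardt and C. J. Olson Reichhardt, Phys. Rev. E **73**, 011102 (2006); Phys. Rev. B **93**, 064508 (2016).

[7] J. P. Gleeson, J. M. Sancho, A. M. Lacasta and K. Lindenberg, Phys. Rev. E **73**, 041102 (2006).

[8] H. Kesten and G. C. Papanicolaou, Commun. Math. Phys. **65**, 97 (1979).

[9] C. Sabot, Ann. Probab. **32**, 2996 (2004); D. Campos and A. F. Ramírez, arXiv:1511.02945.

[10] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, 1984); R. Zwanzig, J. Chem. Phys. **33**, 1338 (1960).

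[11] J. Łuczka, T. Czernik and P. Hänggi, Phys. Rev. E **56**, 3968 (1997).

[12] M. Büttiker, Z. Phys. B **68**, 161 (1987).

[13] M. M. Millonas and M. I. Dykman, Phys. Lett. A **185**, 65 (1994); C. R. Doering, W. Horsthemke and J. Riordan, Phys. Rev. Lett. **72**, 2984 (1994).
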